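\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,cite}
\allowdisplaybreaks
\newcommand{\dd}{{\rm d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Higgs boson pair production: top quark mass logarithms at NNLO
  to all orders in $1/M_t$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We determine logarithmic terms in the large top quark mass expansion of the
  three-loop amplitude for $gg\to HH$ to all orders in $1/M_t$, for arbitrary
  scattering angle and Higgs boson mass and with full colour dependence. For
  the box form factors five expansion terms were available so far. The
  coefficient of the squared logarithm follows in closed form from the exact
  leading order amplitude, as does the highest logarithm at every further loop
  order. For the diagrams in which both Higgs bosons couple to the same top
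  quark loop we also express the linear logarithm through one- and two-loop
  amplitudes. This fixes their imaginary part below the top quark threshold.
  In the $S$ wave the new ingredient is a Dalitz plot integral with an
  elementary weight, which we check against the known three-loop triangle form
  factor. The non-logarithmic three-loop terms are not determined.
\end{abstract}

\section{Introduction}

The shape of the Higgs potential is among the least tested predictions of the
Standard Model. At the LHC it is probed by the production of Higgs boson
pairs, mainly through gluon fusion via top quark loops. The invariant mass of
the pair is never small compared with the top quark mass $M_t$, and the
treatment of $M_t$ is a leading source of theoretical uncertainty, see
Ref.~\cite{review}.

The exact dependence on $M_t$ is known at leading order (LO)~\cite{LO} and at
next-to-leading order (NLO)~\cite{NLO}. At next-to-next-to-leading order
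(NNLO) the cross section was first computed for $M_t\to\infty$~\cite{HTL}.
Grigo, Hoff and Steinhauser~\cite{GHS} added the $1/M_t^2$ and $1/M_t^4$ terms
of the virtual corrections. From the resulting soft-virtual approximation they
estimated the NNLO mass effects to be at most 5\%. The three-loop expansion has
since been extended to $1/M_t^8$ for the box form factors~\cite{DS}, and the
real corrections are known to $1/M_t^6$~\cite{DHMS}. Phenomenological
predictions supplement the heavy-top results at NNLO and N$^3$LO with the mass
dependence of lower-loop amplitudes~\cite{FT,N3LO}.

Beyond the large-$M_t$ expansion only parts of the three-loop amplitude are
available. The triangle form factor can be taken from single Higgs boson
production~\cite{DGMRS,HPU,CN}. For the boxes, the light-fermion and
large-$N_c$ terms are known at vanishing transverse momentum and Higgs boson
mass~\cite{DSS}. The reducible contribution~\cite{DSSV} and the leading mass
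logarithms at high energy~\cite{JJSU} have also been computed.

At three loops the large-$M_t$ expansion consists of three power series, which
multiply $L^0$, $L^1$ and $L^2$ with
\begin{equation}
  L=\log\frac{-s-i0}{M_t^2}\,.
\end{equation}
In this paper we sum the $L^2$ series. We also sum the $L^1$ series of the
diagrams in which both Higgs bosons couple to the same top quark loop. No
three-loop integral and no expansion in the kinematic variables is needed. The
results are given in Eqs.~(\ref{eq::LL}), (\ref{eq::b2}), (\ref{eq::b1})
and~(\ref{eq::dalitz}). Such coefficient functions are needed when the mass
dependence is reconstructed from Pad\'e approximants~\cite{GMR}; for the
triangle they had to be approximated separately in Ref.~\cite{DGMRS}.

Our method uses the relation between phases and anomalous dimensions of
Caron-Huot and Wilhelm~\cite{CHW}, which builds on Watson's theorem. We also
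use that one-loop mixing is diagonal in angular momentum~\cite{CHW,BFHP} and
that long operators first mix into short ones through multi-particle
cuts~\cite{BPS}. The link between partial waves and twist-two operators is
familiar from generalized distribution amplitudes~\cite{Diehl}. What we add is
the application to all powers in $1/M_t$ at once, and the ingredients needed
for the linear logarithm.

In Section~\ref{sec::LO} we decompose the amplitude into partial waves.
Section~\ref{sec::NLO} treats the logarithm at NLO and the leading logarithms
at all orders. The three-loop calculation is described in
Section~\ref{sec::NNLO}. Checks and explicit expansion terms follow in
Section~\ref{sec::res}, and we conclude in Section~\ref{sec::con}.

\section{\label{sec::LO}Decomposing the exact LO amplitude}

We use the conventions of Ref.~\cite{DS}. The amplitude for
$g(q_1)g(q_2)\to HH$ is
$\delta^{ab}\frac{G_F}{\sqrt2}\frac{\alpha_s}{2\pi}T_F\,s\,{\cal M}_2$ with
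$T_F=1/2$ and
\begin{equation}
  {\cal M}_2=F_1A_1+F_2A_2\,,\qquad
  F_1=\frac{3m_H^2}{s-m_H^2}F_{\rm tri}+F_{\rm box1}\,,\qquad
  F_2=F_{\rm box2}\,.
\end{equation}
In the center-of-mass frame, with transverse polarization vectors
$\vec e_{1,2}$, one has
\begin{equation}
  A_1=-\vec e_1\cdot\vec e_2\,,\qquad
  A_2=2(\vec e_1\cdot\hat k_T)(\vec e_2\cdot\hat k_T)-\vec e_1\cdot\vec e_2\,.
\end{equation}
Here $\hat k$ is the direction of a Higgs boson and $\hat k_T$ that of its
transverse momentum. We set $x=\hat k\cdot\hat q_1$ and $Q=q_1+q_2$. The
amplitude with $m$ partons, divided by the same prefactor, is denoted by
${\cal M}_m$. It is convenient to regard all partons as outgoing.

We write $F_i=\sum_n a^nF_i^{(n)}$, where $a=\alpha_s/\pi$ refers to $n_l=5$
flavours and obeys
$\dd a/\dd\log\mu^2=\beta(a)=-\beta_0a^2-\beta_1a^3-\ldots$ with
\begin{equation}
  \beta_0=\frac{11}{12}C_A-\frac{n_l}{6}\,,\qquad
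  \beta_1=\frac{17}{24}C_A^2-\frac{5}{24}C_An_l-\frac18C_Fn_l\,.
\end{equation}
$M_t$ is the pole mass and $d=4-2\epsilon$. The $F_i^{(n)}$ are the finite
remainders after the infrared subtraction of Ref.~\cite{Catani}, evaluated at
$\mu^2=-s$. At NLO the subtracted term is
\begin{equation}
  -\frac a2\,\frac{e^{\epsilon\gamma_E}}{\Gamma(1-\epsilon)}
  \left(\frac{C_A}{\epsilon^2}+\frac{2\beta_0}{\epsilon}\right)F_i^{(0)}\,.
  \label{eq::IR}
\end{equation}

The diagrams fall into two gauge-invariant classes. In class~A the Higgs bosons
couple to a single top quark loop, directly or through an $s$-channel Higgs
boson. Further top quark loops which only couple to gluons are allowed. In
class~B, which starts at two loops, the Higgs bosons couple to different loops.
Unless stated otherwise we consider class~A.

The partial waves are defined by
\begin{equation}
  F_1=\sum_{J=0,2,\ldots}f_{J,T}\,P_J(x)\,,\qquad
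  F_2=\sum_{J=2,4,\ldots}f_{J,g}\,\frac{(1-x^2)P_J''(x)}{J(J-1)}\,,
  \label{eq::pw}
\end{equation}
where $P_J$ are Legendre polynomials. At each order in $1/M_t$ the sums are
finite.

Each term in Eq.~(\ref{eq::pw}) is the tree-level form factor of an operator
with known renormalization. For $J=0$ this is $G_{\mu\nu}G^{\mu\nu}$. For
$J\ge2$ we choose a complex vector $n$ with $n^2=n\cdot Q=0$, write
$G^{n\mu}=n_\nu G^{\nu\mu}$, and introduce
\begin{align}
  O_g&=-G^{n\mu}(iD\cdot n)^{J-2}G^n{}_\mu\,,\qquad
  O_q=\sum_q\bar q\,n\!\!\!/\,(iD\cdot n)^{J-1}q\,,\nonumber\\
  O_T&=-\frac2s\,Q_\mu Q_\nu\,G^{n\mu}(iD\cdot n)^{J-2}G^{n\nu}
  -\frac{2}{d-2}\,O_g\,.
\end{align}
$O_g$ and $O_q$ are the singlet twist-two operators, and $O_T$ is the gluon
transversity operator. Mixing with total derivatives drops out because
$n\cdot Q=0$. With $\nu=\vec n\cdot\hat q_1$, the tree-level two-gluon form
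factors are, up to a common factor,
\begin{equation}
  O_T:\ \nu^JA_1\,,\qquad
  O_g:\ \nu^{J-2}\left[\nu^2\,\vec e_1\cdot\vec e_2
  +2(\vec n\cdot\vec e_1)(\vec n\cdot\vec e_2)\right].
\end{equation}
The second expression is $2/[J(J-1)]$ times the traceless transverse part of
$e_1^ie_2^j\partial_i\partial_j(\vec n\cdot\vec v\,)^J$ at $\vec v=\hat q_1$.
Every harmonic polynomial of degree $J$ is a linear combination of the
$(\vec n\cdot\vec v\,)^J$. The combination which equals
$|\vec v\,|^JP_J(\hat k\cdot\hat v)$ produces exactly the two structures in
Eq.~(\ref{eq::pw}). We denote the corresponding operators, divided by the
common factor, by $O_J=(O_{J,T},O_{J,g},O_{J,q})$.

The amplitude for $q\bar q\to HH$ starts at two loops. We define $f_{J,q}$ as
its coefficient with respect to the tree-level form factor of $O_{J,q}$, and
form the row vector $f_J=(f_{J,T},f_{J,g},f_{J,q})$. The index $J$ is often
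suppressed.

The $\overline{\rm MS}$ operators obey $\dd O_J/\dd\log\mu^2=\gamma\,O_J$ with
$\gamma=a\gamma^{(0)}+a^2\gamma^{(1)}+\ldots$, where $\gamma$ consists of the
$J$th moments of the splitting functions. $O_T$ does not mix with the other two
operators. With $S_1(J)=\sum_{j=1}^J1/j$ we have
\begin{align}
  \kappa_T&\equiv\beta_0-\gamma^{(0)}_{TT}=C_AS_1(J)\,,\nonumber\\
  \kappa_g&\equiv\beta_0-\gamma^{(0)}_{gg}
  =C_A\left[S_1(J)-\frac1{J(J-1)}-\frac1{(J+1)(J+2)}\right],\nonumber\\
  \gamma^{(0)}_{gq}&=\frac{C_F\,(J^2+J+2)}{2(J-1)J(J+1)}\,,\qquad
  \gamma^{(0)}_{qg}=\frac{n_l\,(J^2+J+2)}{2J(J+1)(J+2)}\,,\nonumber\\
  \gamma^{(0)}_{qq}&=-C_F\left[S_1(J)-\frac34-\frac1{2J(J+1)}\right].
\end{align}
The two-loop singlet matrix is given in Ref.~\cite{FP} and $\gamma^{(1)}_{TT}$
in Ref.~\cite{Vogelsang}. For $J=0$ there is only the $T$ component. Since
$(\beta/a)\,G_{\mu\nu}G^{\mu\nu}$ is independent of $\mu$, one has
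$\gamma^{(0)}=\beta_0$ and $\gamma^{(1)}=2\beta_1$ in this case.

\section{\label{sec::NLO}Mass logarithms at NLO and their resummation}

In the large-mass expansion~\cite{Smirnov} every top quark loop belongs to a
hard subgraph. The class~A amplitudes $a{\cal M}_m$ are therefore form factors
of local operators in the $n_l$-flavour theory. Their coefficients are real and
polynomial in the relative momentum of the Higgs bosons. Top quark loops
without Higgs coupling generate power-suppressed terms in the Lagrangian, which
first affect ${\cal M}_2$ at NNLO. For two partons, a massless $l$-loop
integral is a real multiple of $(-s)^{-l\epsilon}$. At each order in $1/M_t$,
$F_i^{(n)}$ is thus a polynomial in $L$ with real coefficients.

We now work in $d$ dimensions, before infrared subtraction, and define
${\cal Y}_m$ by
\begin{equation}
  a{\cal M}_m=\sum_Jc_J\,\la m|O_J(\mu=M_t)|0\ra+a{\cal Y}_m\,.
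  \label{eq::split}
\end{equation}
The matrix elements are those of massless QCD, and the row vectors $c_J$ are
series in $a(M_t)$ which start at first order. They can be chosen real, free of
$L$ and finite for $\epsilon\to0$ in such a way that
\begin{equation}
  {\cal Y}_2^{(0)}={\cal Y}_2^{(1)}=0
  \label{eq::Y0}
\end{equation}
holds exactly in $\epsilon$, both for $gg$ and for $q\bar q$.

To see this, decompose the dependence on $\hat k$ into harmonic polynomials.
For $J\ge2$ there are two gluonic structures and one chirality-conserving quark
structure, and for $J=0$ there is one gluonic structure. Odd $J$ are excluded
by Bose symmetry. The tree-level form factors of the $O_J$ thus form a basis,
and the first term of $c_J$ can be adjusted to give ${\cal Y}_2^{(0)}=0$. With
this term alone, ${\cal Y}_2^{(1)}$ has the form
$h+h'(-s/M_t^2)^{-\epsilon}$ with real $h$ and $h'$. Its discontinuity is a
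two-particle cut which contains ${\cal Y}_2^{(0)}$, so $h'=0$. Its infrared
poles are also proportional to ${\cal Y}_2^{(0)}$, so $h$ is finite. Absorbing
$h$ into the second term of $c_J$ gives Eq.~(\ref{eq::Y0}).

The first term in Eq.~(\ref{eq::split}) can be evolved from $\mu^2=M_t^2$ to
$\mu^2=-s$ with $\dd c_J/\dd\log\mu^2=-c_J\gamma$. At the latter scale the
finite remainder of $O_{J,i}$ contains no logarithm. We write it as
$\sum_jR_{ij}$ times the tree-level form factor of $O_{J,j}$, with
$R=1+a\,r+{\cal O}(a^2)$. The contribution of this term to $af_J$ is
$\phi=c_J(\mu^2=-s)\,R$. As a function of $L$ and $a=a(-s)$, with all powers of
$s$ held fixed, it obeys
\begin{equation}
  \left(\partial_L+\beta\,\partial_a\right)\phi
  =\phi\,R^{-1}\left(\beta\,\partial_aR-\gamma R\right).
  \label{eq::RG}
\end{equation}
Since ${\cal Y}_2$ does not contribute at NLO, the terms of order $a^2$ give
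\begin{equation}
  f^{(1)}=f^{(1)}_0+L\,f^{(0)}\big(\beta_0-\gamma^{(0)}\big)\,,
  \label{eq::NLO}
\end{equation}
where $f_0^{(1)}$ is a power series in $1/M_t^2$.

The argument extends to the leading logarithms at any order. Logarithms of
$M_t$ arise from the evolution of the Wilson coefficients, and each factor of
$L$ costs at least one loop. A term $a^nL^n$ in $F_i$ must therefore consist of
a one-loop matching coefficient, $n$ one-loop evolution steps and a tree-level
matrix element. By the argument below Eq.~(\ref{eq::Y0}), an operator whose
two-parton form factors vanish at tree level has vanishing two-parton form
factors at one loop. One-loop evolution thus maps such operators among
themselves, and they do not contribute to $a^nL^n$. A second top quark loop
costs a loop and gives no logarithm, so class~B does not contribute either.
Solving Eq.~(\ref{eq::RG}) with $R=1$ and one-loop running, we obtain for the
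complete amplitude
\begin{equation}
  f^{\rm LL}=f^{(0)}\,(1-\beta_0aL)^{(\gamma^{(0)}-\beta_0)/\beta_0}
  =f^{(0)}\sum_{n\ge0}\frac{(aL)^n}{n!}
  \prod_{j=1}^n\big(j\beta_0-\gamma^{(0)}\big)\,.
  \label{eq::LL}
\end{equation}

For $F_1$ the sum over $J$ can be performed. The operator
\begin{equation}
  ({\cal K}F)(x)=\frac12\int_{-1}^1\dd x'\,\frac{F(x)-F(x')}{|x-x'|}
\end{equation}
has the eigenfunctions $P_J$ with eigenvalues $S_1(J)$~\cite{Tuck}. Hence
\begin{equation}
  F_1^{(n)}\Big|_{L^n}=\frac1{n!}\prod_{j=0}^{n-1}
  \left(C_A{\cal K}+j\beta_0\right)F_1^{(0)}\,.
  \label{eq::LLx}
\end{equation}

These relations, and those of the next Section, hold at every order in $1/M_t$.
Their right-hand sides are linear in amplitudes with fewer loops. Inserting the
unexpanded amplitudes therefore sums the series in the region $s<4M_t^2$ to
which the expansion applies.

\section{\label{sec::NNLO}Top quark mass logarithms at NNLO}

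At order $a^3$ we have $R^{-1}\gamma R=a\gamma^{(0)}
+a^2(\gamma^{(1)}+[\gamma^{(0)},r])$, and Eq.~(\ref{eq::RG}) becomes
\begin{equation}
  \partial_Lf^{(2)}=f^{(1)}\big(2\beta_0-\gamma^{(0)}\big)
  +f^{(0)}\big(\beta_1-\gamma^{(1)}-[\gamma^{(0)},r]-\beta_0r\big)+\omega\,.
\end{equation}
Here we have added the contribution $\omega$ from
$\partial_L{\cal Y}_2^{(2)}$. In Section~\ref{sub::cut} we show that it is free
of $L$. Writing $f^{(2)}=b_0+b_1L+b_2L^2$ and using Eq.~(\ref{eq::NLO}), we
find for the $T$ and $g$ components
\begin{align}
  b_2&=\frac12\,f^{(0)}\big(\beta_0-\gamma^{(0)}\big)
  \big(2\beta_0-\gamma^{(0)}\big)\,,\label{eq::b2}\\
  b_1&=f_0^{(1)}\big(2\beta_0-\gamma^{(0)}\big)
  +f^{(0)}\big(\beta_1-\gamma^{(1)}-[\gamma^{(0)},r]-\beta_0r\big)+\omega\,.
  \label{eq::b1}
\end{align}
It remains to compute $r$ and $\omega$.

\subsection{One-loop form factors of the operators}

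For $J=0$ the one-loop form factor of $G_{\mu\nu}G^{\mu\nu}$ equals the
subtraction term~(\ref{eq::IR}) up to ${\cal O}(\epsilon)$, so $r=0$.

For $J\ge2$ we cross one parton to the initial state and take $n$ real. The
form factor is then the $J$th moment of a generalized parton distribution at
zero skewness, with transverse momentum transfer $Q_\perp^2=-s$. We use the
overlap representation in light-cone gauge~\cite{Diehl}. Let $\tau^{kl}$ be the
traceless part of $Q_\perp^kQ_\perp^l/Q_\perp^2$. The operators $O_g$ and $O_T$
contract the transverse indices of the gluon fields with $\delta$ and $2\tau$,
respectively. These are also their tree-level matrix elements.

Self-energy diagrams are scaleless. In the remaining diagram the operator acts
on a parton with momentum fraction $\xi$, and a spectator carries
$\bar\xi=1-\xi$. With $\Delta=\bar\xi Q_\perp$ and $\mu^2=-s$, one Feynman
parameter gives for the transverse integral
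\begin{equation}
  I^{kl}=\frac{\mu^{2\epsilon}e^{\epsilon\gamma_E}}{\pi^{1-\epsilon}}
  \int\dd^{d-2}p\,\frac{p^k(p+\Delta)^l}{p^2(p+\Delta)^2}
  =c_\Gamma\,\bar\xi^{-2\epsilon}
  \left[\frac{\delta^{kl}}{(d-2)\epsilon}-\frac{\tau^{kl}}{1-2\epsilon}\right],
\end{equation}
where $c_\Gamma=e^{\epsilon\gamma_E}\Gamma(1+\epsilon)\Gamma^2(1-\epsilon)/
\Gamma(1-2\epsilon)$. Let $i,i'$ be the indices of the external gluons and
$j,j'$ those of the gluons at the operator. The products of the splitting
vertices, in units of $a/2$, are
\begin{align}
  g\to g:\quad&2C_A\xi\bar\xi\,\bigg[
  \frac{\delta^{ij}\delta^{i'j'}{\rm tr}I}{\bar\xi^2}
  +\frac{\delta^{ii'}I^{jj'}}{\xi^2}+\delta^{jj'}I^{ii'}\nonumber\\
  &\qquad\qquad+\frac{\delta^{ij}I^{i'j'}+\delta^{i'j'}I^{ij}
  -\delta^{ij'}I^{i'j}-\delta^{i'j}I^{ij'}}{\xi}\bigg],\nonumber\\
  q\to g:\quad&C_F\left[\frac{2\bar\xi}{\xi}I^{jj'}
  +\frac\xi2\,\delta^{jj'}{\rm tr}I\right],\nonumber\\
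  g\to q:\quad&n_l\left[\delta^{ii'}{\rm tr}I-4\xi\bar\xi\,I^{ii'}\right],
  \nonumber\\
  q\to q:\quad&C_F\left[\frac{1+\xi^2}{\bar\xi}-\epsilon\bar\xi\right]{\rm tr}I\,.
\end{align}
We contract with the operator, integrate with $\xi^{J-1}$ and expand
$\bar\xi^{-1-2\epsilon}$ in distributions. The term with $\delta(\bar\xi)$
reproduces the double pole in Eq.~(\ref{eq::IR}), or its analogue for quarks.
After the infrared subtraction the simple pole is $a\gamma^{(0)}/\epsilon$,
which the operator renormalization removes. The finite part is
\begin{equation}
  r=-\int_0^1\dd\xi\,\xi^{J-1}\log\bar\xi\;p(\xi)+
  \begin{pmatrix}
    0&-\frac{C_A}{J(J-1)}&-\frac{C_F}{J(J-1)}\\[4pt]
    -\frac{C_A}{(J+1)(J+2)}&0&-\frac{C_F}{2(J+1)}\\[4pt]
    \frac{n_l}{(J+1)(J+2)}&-\frac{n_l}{(J+1)(J+2)}&-\frac{C_F}{2J(J+1)}
  \end{pmatrix}.
  \label{eq::r}
\end{equation}
Rows label the operators and columns the states, in the order $(T,g,q)$. The
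factor $\log\bar\xi/\bar\xi$ is understood as a plus distribution, and the
non-zero entries of $p$ are
\begin{align}
  p_{TT}&=2C_A\frac{\xi}{\bar\xi}\,,&
  p_{gg}&=2C_A\left(\frac\xi{\bar\xi}+\frac{\bar\xi}\xi+\xi\bar\xi\right),&
  p_{gq}&=C_F\frac{1+\bar\xi^2}{\xi}\,,\nonumber\\
  p_{qg}&=n_l(1-2\xi\bar\xi)\,,&
  p_{qq}&=C_F\frac{1+\xi^2}{\bar\xi}\,.
\end{align}
For $J=2$ we obtain $r_{gg}+r_{qg}=-\frac{203}{72}C_A+\frac{35}{72}n_l$ and
$r_{gq}+r_{qq}=-\frac52C_F$. These are the known one-loop constants of the form
factors of the energy-momentum tensor~\cite{spin2}.

\subsection{\label{sub::cut}The three-parton cut}

Because of Eq.~(\ref{eq::Y0}), ${\cal Y}_2^{(2)}$ has no infrared poles. For
the same reason all its two-particle cuts with a massless scattering amplitude
vanish identically. Two cuts remain,
\begin{equation}
  2a^2\,{\rm Im}\,{\cal Y}_2^{(2)}
  =\sum\int\dd\Phi_3\,T_{gg\leftarrow3}\,{\cal Y}_3^{(0)}
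  +\sum\int\dd\Phi_2\,T^t_{gg\leftarrow gg}\,{\cal M}_2^{(0)}
  \equiv-2\pi a^2\,\Omega\,.
  \label{eq::cut}
\end{equation}
The sums run over parton species, colours and helicities and include symmetry
factors. $T_{gg\leftarrow3}$ is the five-parton tree amplitude. $T^t$ is the
top quark loop contribution to gluon scattering~\cite{BM}, which has no forward
singularity once the top quark is decoupled from $\alpha_s$. Finally,
\begin{equation}
  {\cal Y}_3^{(0)}={\cal M}_3^{(0)}
  -\sum_Jf_J^{(0)}\la3|O_J|0\ra_{\rm tree}\,,
  \label{eq::Y3}
\end{equation}
where the one-loop amplitudes ${\cal M}_3^{(0)}$ are known analytically for
arbitrary $M_t$~\cite{CDE}.

The first integral in Eq.~(\ref{eq::cut}) converges in four dimensions. The
residues of ${\cal Y}_3^{(0)}$ at the two-parton poles are proportional to
${\cal Y}_2^{(0)}=0$. At each order in $1/M_t$ it is therefore a polynomial in
the spinors of the partons, and is bounded at fixed $s$.

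Every non-zero five-parton tree amplitude is of the Parke-Taylor form or its
conjugate. Let $\ell_1,\ell_2$ be the two gluons and $1,2,3$ the other partons,
with colour charges ${\bf T}_i$. We project the gluon pair onto a colour
singlet. The orderings in which $\ell_1$ and $\ell_2$ are not adjacent can then
be eliminated: for gluons by the photon decoupling identity, and for quarks by
writing $C_F=C_A/2+(C_F-C_A/2)$ and summing the second part over all orderings.
The result is
\begin{equation}
  T=\frac{8\pi\alpha_s\,N}{\la\ell_1\ell_2\ra^2\la12\ra\la23\ra\la31\ra}
  \sum_{i<j}(-{\bf T}_i\cdot{\bf T}_j)(\rho_{ij}+\rho_{ji})\,,\qquad
  \rho_{ij}=\frac{\la\ell_1\ell_2\ra\la ji\ra}{\la\ell_1j\ra\la\ell_2i\ra}\,.
  \label{eq::T5}
\end{equation}
$N$ contains the Parke-Taylor numerator, the colour tensor of the three partons
and one power of the gauge coupling.

We set $y_1=s_{23}/s$ and cyclically, so that $y_1+y_2+y_3=1$. The angle
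between two partons is given by
\begin{equation}
  \cos^2\frac{\theta_{ij}}2=\frac{y_iy_j}{(1-y_i)(1-y_j)}\,.
  \label{eq::angle}
\end{equation}
As a function of the direction of $\ell_1$, $|\rho_{ij}|$ has two integrable
singularities, which merge only for $\theta_{ij}\to\pi$. Its angular average is
thus bounded by a multiple of $1+|\log\cos^2(\theta_{ij}/2)|$. The prefactor in
Eq.~(\ref{eq::T5}) is bounded by a multiple of $(y_1y_2y_3)^{-1/2}$, and the
product is integrable over the Dalitz plot.

It follows that $\Omega$ is a power series in $1/M_t^2$ without logarithms.
Since ${\cal Y}_2^{(2)}$ is a real polynomial in $L$ and ${\rm Im}\,L=-\pi$, it
is linear in $L$ with coefficient $\Omega$. The quantities $\omega_{J,T}$ and
$\omega_{J,g}$ in Eq.~(\ref{eq::b1}) are the partial waves of $\Omega$ according
to Eq.~(\ref{eq::pw}). Each of them involves only the spin-$J$ part of
${\cal M}_3^{(0)}$ and one term of the sum in Eq.~(\ref{eq::Y3}).

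\subsection{The $S$ wave}

For $J=0$ the integration over the orientation can be done analytically. Let
$B_m$ be the tree-level form factors of $G_{\mu\nu}G^{\mu\nu}$, normalized to
$B_2=A_1$. The projection of Eq.~(\ref{eq::cut}) onto $J=0$ requires
$\sum\int\dd\Phi_2\,T_{3\leftarrow gg}B_2$.

For the self-dual part of the operator $B_2\propto\la\ell_1\ell_2\ra^2$. The
form factor $B_3$ is either of the Parke-Taylor form, with the same numerator as
in Eq.~(\ref{eq::T5}), or proportional to $s^2/([12][23][31])$~\cite{DGK}. In
the latter case the conjugate of Eq.~(\ref{eq::T5}) applies. In both cases the
integrand is $B_3$ times the dipole sum or its conjugate, as for the form
factors of ${\cal N}=4$ super Yang-Mills theory~\cite{BSTY}.

We use stereographic coordinates in which parton $j$ is at $0$ and parton $i$
at $v=\tan(\theta_{ij}/2)$. The gluons are at $\zeta$ and $-1/\bar\zeta$, so
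\begin{equation}
  \rho_{ij}=\frac{v\,(1+|\zeta|^2)}{\zeta\,(1+v\bar\zeta)}\,.
\end{equation}
The average over the phase of $\zeta$ vanishes for $v|\zeta|<1$ and equals
$(1+|\zeta|^2)/|\zeta|^2$ otherwise. With the measure
$\dd|\zeta|^2/(1+|\zeta|^2)^2$ and Eq.~(\ref{eq::angle}) we find
\begin{equation}
  \la\rho_{ij}\ra=\log(1+v^2)=\log\frac{1-y_i}{y_i}+\log\frac{1-y_j}{y_j}\,.
\end{equation}
The phase space of two identical gluons is $1/(16\pi)$ times the angular
average. Colour conservation then gives
\begin{equation}
  \sum\int\dd\Phi_2\,T_{3\leftarrow gg}B_2=\alpha_s\,W\,B_3\,,\qquad
  W=\sum_{i=1}^3C_i\log\frac{1-y_i}{y_i}\,,
\end{equation}
with $C_i=C_A$ for a gluon and $C_i=C_F$ for a quark. The three-parton part of
$a^2\omega_0$ is therefore
$-\frac a2\sum\int\dd\Phi_3\,W B_3^\star{\cal Y}_3^{(0)}\big/
\sum\int\dd\Phi_2|B_2|^2$.

For each helicity configuration $h$ we introduce
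\begin{equation}
  \delta_h(y_1,y_2)=\frac{\overline{{\cal M}}{}^{(0)}_{3,h}}{B_{3,h}}
  -f^{(0)}_{0,T}\,,
\end{equation}
where the bar denotes the average over $\hat k$. Inserting the familiar
expressions for $|B_3|^2$ we arrive at
\begin{align}
  \omega_0={}&-\frac14\int_0^1\dd y_1\int_0^{1-y_1}\dd y_2\,\bigg[
  \frac{C_A}{3}\,W_{ggg}\,
  \frac{\delta_{+++}+\sum_iy_i^4\,\delta_i}{y_1y_2y_3}
  +n_l\,W_{q\bar qg}\,\frac{y_1^2\,\delta_q+y_2^2\,\delta'_q}{y_3}\bigg]
  \nonumber\\
  &-\frac{f^{(0)}_{0,T}}{32\alpha_s^2}\,
  \big\la T^t_{++\to++}+T^t_{++\to--}\big\ra\,.
  \label{eq::dalitz}
\end{align}
In $\delta_i$, gluon $i$ has the helicity opposite to that of the other two. In
the quark term parton~3 is the gluon, and $\delta_q$ and $\delta_q'$ belong to
the configurations with $|B_3|^2\propto y_1^2$ and $y_2^2$. The second line
contains the angular average of the colour-singlet amplitudes. For the $S$ wave
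Eqs.~(\ref{eq::b2}) and~(\ref{eq::b1}) reduce to
\begin{equation}
  b_2=0\,,\qquad
  b_1=\beta_0f^{(1)}_{0,T}-\beta_1f^{(0)}_{0,T}+\omega_0\,.
  \label{eq::S}
\end{equation}

\section{\label{sec::res}Extending the NNLO expansion}

\subsection{Comparison with the triangle form factor}

$F_{\rm tri}$ is a pure $S$ wave and provides a test of
Eqs.~(\ref{eq::dalitz}) and~(\ref{eq::S}). With $z=s/(4M_t^2)$ the lower orders
read~\cite{DGMRS}
\begin{align}
  F_{\rm tri}^{(0)}&=\frac43+\frac{14}{45}z+\frac8{63}z^2
  +\frac{104}{1575}z^3+\frac{2048}{51975}z^4+\ldots\,,\nonumber\\
  F_{\rm tri}^{(1)}&=\frac{11}3+\frac{1237}{810}z+\frac{35726}{42525}z^2
  +\frac{157483}{297675}z^3+\frac{2546776}{7016625}z^4+\ldots\,.
\end{align}
Expanding the one-loop amplitudes for a Higgs boson and three
partons~\cite{BG} we get, with $\{i,j,k\}=\{1,2,3\}$,
\begin{align}
  \delta_{+++}&=-y_1y_2y_3\left(\frac{4z}{15}+\frac{4z^2}{105}\right)
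  +{\cal O}(z^3)\,,\qquad
  \delta_i=\frac{4z^2}{105}\,y_jy_k+{\cal O}(z^3)\,,\nonumber\\
  \delta_q=\delta_q'&=\sum_{n\ge1}\frac{4\,(n!)^2(4z)^n}{(2n+2)!}
  \sum_{m=1}^n\left[1-\frac{4(n+1)(n-m+1)}{(2n+3)(2n+4)}\right]y_3^m\,.
\end{align}
The four-gluon amplitudes~\cite{BM} are, through order $1/M_t^4$,
\begin{align}
  T^t_{++\to--}&=-8\alpha_s^2\left[C_F(K_{st}+K_{su})
  +\Big(C_F-\frac{C_A}2\Big)K_{tu}\right],\nonumber\\
  K_{st}&=\frac{s+t}{60M_t^2}+\frac{2s^2+st+2t^2}{840M_t^4}\,,\nonumber\\
  T^t_{++\to++}&=\alpha_s^2\left(\frac{11}{90}C_F-\frac{17}{1260}C_A\right)
  \frac{s^2}{M_t^4}\,,
\end{align}
where $t$ and $u$ refer to the gluon scattering.

All Dalitz plot integrals follow from
$\int_0^1\dd y\,y^n\log\frac{1-y}{y}=-S_1(n)/(n+1)$. For gluons we need
$\int W_{ggg}=3C_A/2$ and $\int W_{ggg}\sum_iy_i^3=C_A/2$. For $N_c=3$ and
$m=1,\ldots,4$ the quark integrals are
\begin{equation}
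  \int W_{q\bar qg}\,(y_1^2+y_2^2)\,y_3^{m-1}
  =\frac{131}{108}\,,\ \frac{19}{108}\,,\ \frac{101}{2025}\,,\ \frac{13}{675}\,.
\end{equation}
The three contributions to Eq.~(\ref{eq::dalitz}) become
\begin{align}
  \omega_0^{ggg}&=\frac3{10}z+\frac1{35}z^2+\ldots\,,\qquad
  \omega_0^{t}=\frac1{30}z-\frac{733}{18900}z^2+\ldots\,,\nonumber\\
  \omega_0^{q\bar qg}&=-n_l\left(\frac{1441}{9720}z+\frac{419}{5670}z^2
  +\frac{18757}{455625}z^3+\frac{48592}{1913625}z^4+\ldots\right),
\end{align}
and Eq.~(\ref{eq::S}) gives
\begin{align}
  F^{(2)}_{\rm tri}\Big|_L={}&\frac{19}{12}+\frac{8261}{3240}z
  +\frac{253549}{170100}z^2+{\cal O}(z^3)\nonumber\\
  &+n_l\left(\frac49-\frac{169}{1080}z-\frac{4133}{36450}z^2
  -\frac{1147037}{14883750}z^3-\frac{20932}{382725}z^4+{\cal O}(z^5)\right).
\end{align}
All eight coefficients agree with the three-loop result in Eq.~(6) of
Ref.~\cite{DGMRS}. The comparison involves every helicity configuration and all
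three terms of Eq.~(\ref{eq::dalitz}).

\subsection{Box form factors and cross section}

For the boxes the three-loop squared logarithm is, by Eq.~(\ref{eq::b2}),
\begin{equation}
  b_{2,T}=\frac12\kappa_T(\kappa_T+\beta_0)\,f^{(0)}_T\,,\qquad
  b_{2,g}=\frac12\left[\kappa_g(\kappa_g+\beta_0)
  +\gamma^{(0)}_{gq}\gamma^{(0)}_{qg}\right]f^{(0)}_g\,.
  \label{eq::b2box}
\end{equation}
Any expansion term now requires only a one-loop Taylor expansion. As an example
we set $m_H=0$, where~\cite{LO,CDE}
\begin{align}
  F^{(0)}_{\rm box1}=\frac{4M_t^2}{s}\Big[&M_t^2(8M_t^2-s)
  (D_{st}+D_{su}+D_{tu})+\frac{4M_t^2tu}{s}D_{tu}+2\nonumber\\
  &+4M_t^2C_s-\frac{8M_t^2}{s}(tC_t+uC_u)\Big]\,,
\end{align}
with
\begin{equation}
  C_s=-\sum_{n\ge0}\frac{(n!)^2}{(2n+2)!}\frac{s^n}{M_t^{2n+2}}\,,\qquad
  D_{st}=\sum_{j,k\ge0}\frac{j!\,k!\,(j+k+1)!}{(2j+2k+3)!}
  \frac{s^jt^k}{M_t^{2j+2k+4}}\,.
\end{equation}
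Using $tu=s^2(1-x^2)/4$ and $\hat s=s/M_t^2$ we find
\begin{align}
  f^{(0)}_{2,T}&=-\frac{13}{3780}\hat s^2+\frac{11}{11340}\hat s^3
  -\frac{16}{72765}\hat s^4+\frac{1783}{37837800}\hat s^5+\ldots\,,\nonumber\\
  f^{(0)}_{4,T}&=-\frac{4}{363825}\hat s^4+\frac3{539000}\hat s^5+\ldots\,.
\end{align}
Higher partial waves do not occur at this order. For $N_c=3$ and $n_l=5$ the
factors in Eq.~(\ref{eq::b2box}) are $231/16$ and $1225/48$, and thus
\begin{align}
  F^{(2)}_{\rm box1}\Big|_{L^2}={}&\left(-\frac{143}{2880}\hat s^2
  +\frac{121}{8640}\hat s^3-\frac1{315}\hat s^4
  +\frac{1783}{2620800}\hat s^5\right)P_2(x)\nonumber\\
  &+\left(-\frac1{3564}\hat s^4+\frac1{7040}\hat s^5\right)P_4(x)
  +{\cal O}(\hat s^6)\,.
\end{align}
The $\hat s^5$ terms lie beyond the expansion of Ref.~\cite{DS}.

Eq.~(\ref{eq::LL}) also provides mass-suppressed terms at N$^3$LO and beyond.
For example, $F^{(0)}_{\rm box2}$ starts with $-11p_T^2/(45M_t^2)$~\cite{DGG},
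which is a pure $D$ wave. For $J=2$ the singlet matrix has the eigenvalues $0$
and $-(4C_F+n_l)/6$. For $N_c=3$, $n_l=5$ and any $m_H$ this leads to
\begin{equation}
  F^{\rm LL}_{\rm box2}=-\frac{11}{45}\frac{p_T^2}{M_t^2}\,
  \frac{16\,\eta+15\,\eta^{131/69}}{31}+{\cal O}(M_t^{-4})\,,\qquad
  \eta=\frac1{1-\beta_0aL}\,.
\end{equation}

The virtual corrections enter the soft-virtual approximation of Ref.~\cite{GHS}
through $\sigma^{(2)}_{\rm fin}$, the coefficient of $(\alpha_s/2\pi)^2$ in the
finite part of the cross section. Let $w_{J,T}$ and $w_{J,g}$ be the fractions
of the exact LO cross section carried by the partial waves. Squaring
Eq.~(\ref{eq::LL}) gives the coefficient of $\log^2(s/M_t^2)$,
\begin{equation}
  \frac{\sigma^{(2)}_{\rm fin}}{\sigma^{\rm LO}}\bigg|_{\log^2}
  =4\sum_{J\ge2}\Big\{w_{J,T}\,\kappa_T(2\kappa_T+\beta_0)
  +w_{J,g}\big[\kappa_g(2\kappa_g+\beta_0)
  +\gamma^{(0)}_{gq}\gamma^{(0)}_{qg}\big]\Big\}\,.
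\end{equation}
This holds for the sum of classes~A and~B, to all orders in $1/M_t$. The
coefficient is positive. It is absent for $M_t\to\infty$ and is therefore missed
when the heavy-top result is rescaled by the exact LO cross section.

Finally, the $b_i$ are real for $4m_H^2<s<4M_t^2$. The imaginary part of the
class~A remainder in this region is thus
\begin{equation}
  {\rm Im}\,f^{(2)}=-\pi\left(b_1+2b_2\log\frac{s}{M_t^2}\right),
\end{equation}
which does not involve $b_0$.

\section{\label{sec::con}Conclusions}

We have summed the logarithmic terms of the three-loop large-$M_t$ expansion
for $gg\to HH$, at general kinematics and with full colour dependence. The
squared logarithm of the complete amplitude is given by Eq.~(\ref{eq::b2}), and
the highest logarithm at any loop order by Eq.~(\ref{eq::LL}). For the diagrams
in which both Higgs bosons couple to one top quark loop, the linear logarithm is
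given by Eqs.~(\ref{eq::b1}), (\ref{eq::r}) and~(\ref{eq::cut}). For these
parts of the amplitude the truncation at $1/M_t^4$ in Ref.~\cite{GHS}, and at
$1/M_t^8$ in Ref.~\cite{DS}, is removed.

For $F_1$ all amplitudes needed as input are known with exact dependence on
$M_t$. The linear logarithm of $F_2$ requires in addition the two-loop
$q\bar q\to HH$ amplitude, for which we are only aware of a large-$M_t$
expansion~\cite{DHMS}.

Our results do not amount to a full NNLO calculation. The non-logarithmic
coefficient $b_0$ is not determined. Neither is the linear logarithm of the
diagrams in which the Higgs bosons couple to different top quark loops. Since
$|L|$ is not large for physical $s$, the logarithms need not dominate, and we do
not propose a new value for the cross section or its uncertainty. We have
checked the $S$-wave formula against the three-loop triangle, and
Eq.~(\ref{eq::r}) against the spin-2 form factors. We have not compared the box
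terms with the supplementary files of Ref.~\cite{DS}, and we have not evaluated
Eq.~(\ref{eq::cut}) numerically.

The formulae fix the coefficient functions of $L$ and $L^2$ which a Pad\'e
reconstruction of the three-loop boxes would otherwise have to approximate. They
also provide a test, at finite $p_T$ and $m_H$, for a future calculation with
exact top quark mass.

\end{document}
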